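\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
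\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\cMt}{\widetilde{\mathcal{M}}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title[Degeneration of a Fano eightfold]{A short construction of the semistable degeneration of a Fano eightfold of K3 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zuliani proved that the Fano eightfold of Flapan--Macr\`i--O'Grady--Sacc\`a has a semistable degeneration to the union of two explicit varieties, and computed its Hodge numbers. We give a short proof of this theorem. We blow up a smooth family of hyperk\"ahler manifolds once, along a smooth centre, and take a component of the fixed locus of a bimeromorphic involution. The proof needs no local model of a singular moduli space, no computer algebra and no deformation theory of singular Fano varieties. It also identifies the cubic fourfold in the statement with a Pfaffian cubic.
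\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fano manifolds can be found inside hyperk\"ahler manifolds, as fixed components of antisymplectic involutions. Let $X$ be a hyperk\"ahler manifold of $K3^{[4n]}$ type with an ample line bundle $\lambda$ of square two and divisibility two, and let $\tau$ be the involution of $X$ with $H^2(X,\QQ)^\tau=\QQ\lambda$. Flapan, Macr\`i, O'Grady and Sacc\`a proved that $\Fix(\tau)$ has two connected components \cite{FMOS1}. They also proved that one of the two lifts of $\tau$ to an involution of $\lambda$ acts trivially on $H^0(X,\lambda)$, and that for this lift
\begin{equation}\label{eq_F}
F_n:=\{x\in\Fix(\tau)\ :\ \tau\text{ acts by $-1$ on the fibre }\lambda|_x\}
\end{equation}
is one of the two components, and is a Fano manifold of dimension $4n$ and index three \cite[Section 1.1, Theorem 1.3]{FMOS2}. The deformation class of $F_n$ depends only on $n$, and $F_1$ is a cubic fourfold. This paper is about the eightfold $F:=F_2$.

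\subsection{Motivations}
Zuliani \cite{Zul} computed the Hodge numbers of $F$ from a semistable degeneration. Following \cite{FMOS1}, he specializes $X$ to a singular moduli space $\Mb$, so that $F$ specializes to a singular variety $\overline\Sigma\subset\Mb$. Most of his work concerns $\overline\Sigma$. Its singularities are determined from the quiver model of $\Mb$, by computing the action of a duality functor on Ext groups and then using invariant theory and Macaulay2. Its singular locus is recognized as a cubic through the theory of the Lehn--Lehn--Sorger--van Straten eightfold. Finally, a smoothing with regular total space is obtained from an unobstructedness theorem for Fano varieties with higher Du Bois singularities. A base change and a blowup make this smoothing semistable.

Our purpose is to show that none of this analysis of $\overline\Sigma$ is needed if one blows up the ambient family first and takes fixed points afterwards.

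\subsection{Results}
By a semistable degeneration we mean a flat projective morphism from a complex manifold to a disc $\DD$, smooth over $\DD\setminus\{0\}$, whose central fibre is a reduced simple normal crossing divisor.

\begin{thm}[{\cite[Section 1.2]{Zul}}]\label{thm_main}
There is a semistable degeneration $\cF\to\DD$ whose smooth fibres are deformation equivalent to $F$ and whose central fibre is the transverse union of two smooth varieties $\Sigma$ and $Q$, where
\begin{itemize}
\item $\Sigma$ is obtained from the blowup $\Bl_S\PP^8$ along a K3 surface of genus eight by the standard flip which replaces a $\PP^1$-bundle over $S^{[2]}$ with a $\PP^2$-bundle over $S^{[2]}$;
\item $Q$ is a fibration in smooth quadric fourfolds over a smooth cubic fourfold $Y$, and $\Sigma\cap Q$ is a fibration in smooth quadric threefolds over $Y$.
\end{itemize}
\end{thm}

The flip is induced by a Mukai flop, and is called a flop in \cite{Zul}. Our proof shows in addition that $Y$ is the Pfaffian cubic attached to $S$ by Beauville and Donagi \cite{BD}, and that $\cF$ embeds in a smooth family of hyperk\"ahler manifolds; see Proposition~\ref{prop_D} and Remark~\ref{rmk_embed}.

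\begin{cor}[{\cite{Zul}}]\label{cor_hodge}
The eightfold $F$ has no odd cohomology, and its Hodge numbers in even degree at most eight are
\[
\begin{array}{c|ccccccccc}
H^8&0&0&1&22&253&22&1&0&0\\
H^6&&0&0&1&22&1&0&0&\\
H^4&&&0&1&22&1&0&&\\
H^2&&&&0&1&0&&&\\
H^0&&&&&1&&&&
\end{array}
\]
\end{cor}

\begin{proof}[Sketch of the proof of Theorem~\ref{thm_main}]
The variety $\Sigma$ is a fixed component of an involution on a hyperk\"ahler resolution $M\to\Mb$. The largest fibres of this resolution are quadric fourfolds, and they sweep out a smooth subvariety $G\subset M$. Because skew forms have even rank, $\Sigma$ meets the exceptional divisor only inside $G$. A dimension count then shows that the involution acts as a reflection on each quadric that meets $\Sigma$.

Deform $M\to\Mb$ over a disc, so that the other fibres are manifolds $X$ as above, and blow up $G$ in the smooth total space. Over a quadric $\Gamma\subset\PP^5$, the exceptional divisor parametrizes pairs formed by a point of $\Gamma$ and a line of $\PP^5$ through it. We let $Q$ be the set of pairs whose line passes through the centre of the reflection. The involutions of the nearby fibres extend to a neighbourhood of $\Sigma\cup Q$ and fix this set pointwise. The ambient family is semistable, and the fixed locus inherits this property.
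\end{proof}

\subsection{Earlier work}
We start from the same three results as \cite{Zul}: the birational models of the Beauville--Mukai system \cite{FMOS1}, Aravena's description of $\Sigma$ \cite{Ara}, and the smoothing of $\Mb$ \cite{Nam,Mar10,FMOS1}. They are stated as Theorems~\ref{thm_FMOS}, \ref{thm_Ara} and \ref{thm_def}. We use no statement proved in \cite{Zul}, but the shape of the central fibre and the idea of reaching it by one blowup come from there. We do not discuss the projective model of $S^{[2]}$ given in that paper.

The normal bundle computation in Lemma~\ref{lem_normal} is Markman's stratified version \cite[Sections 2.1, 4.2]{Mar01} of an argument of Huybrechts \cite{Huy}; see also \cite{Kaw} for the local model of the flop of $\Gr(2,4)$. Aravena proved by a different method, for every genus divisible by four, that the fibres of $\Sigma\to\overline\Sigma$ are Lagrangian Grassmannians \cite[Section 11]{Ara}. Recognizing the Fano component by a sign is the method of \cite{FMOS1,FMOS2}.

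\section{Birational models of the Beauville--Mukai system}

In this section we fix the notation and state what we need from \cite{FMOS1,Ara}. Projective spaces parametrize lines, and a line bundle and its class are denoted by the same symbol.

\subsection{The K3 surface and the cubic}
Let $V$ be a complex vector space of dimension six and let $\Lambda\subset\wedge^2V$ be a very general subspace of dimension six. We view the points of $\PP^8:=\PP(\Lambda^\perp)\subset\PP(\wedge^2V^\vee)$ as skew forms on $V$, and set
\[
S:=\{[\omega]\in\PP^8:\rk\omega=2\},\qquad
Y_\Lambda:=\{[\eta]\in\PP(\Lambda):\rk\eta\le4\}.
\]
We recall the following facts from \cite{BD,Muk}. The variety $Y_\Lambda$ is a smooth cubic fourfold, all of whose points have rank four. The surface $S$ is a transverse linear section of $\Gr(2,V^\vee)$, and is a K3 surface of genus eight with $\Pic S=\ZZ H$ and $H^0(\cO_S(H))=\wedge^2V/\Lambda$. The tautological subbundle $A$ on $S$ is the stable bundle with Mukai vector $(2,-H,4)$. It satisfies $A^\vee\simeq A(H)$, $H^0(A^\vee)=V$ and $H^1(A)=0$.

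\subsection{Mukai flops}
Let $M_{-1}$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,H,-7)$. It is a hyperk\"ahler manifold of dimension $16$, with a support map $\pi\colon M_{-1}\to|H|$. We put $f:=\pi^*\cO(1)$ and write $q$ for the Beauville--Bogomolov--Fujiki form.

\begin{thm}[{\cite[Section 3, especially Examples 3.21, 3.25 and Lemmata 3.22--3.24]{FMOS1}}]\label{thm_FMOS}
Wall crossing gives three Mukai flops $M_{-1}\dra M_0\dra M_1\dra M$ between projective moduli spaces of Bridgeland stable objects. They do not change the objects outside their centres. The four spaces carry compatible antisymplectic involutions, all denoted by $\tau$.
\begin{enumerate}
\item The space $\NS(M)_\QQ$ is spanned by a class $\lambda$ of divisibility two and by $\delta=\lambda-f$, with $q(\lambda)=2$, $q(\lambda,\delta)=0$ and $q(\delta)=-2$. The curves flopped by $M_1\dra M$ have degree zero on $\lambda+f$.
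\item The first flop replaces the zero section of $\pi$ with $\Sigma_0:=\PP(\Ext^2(\cO_S,\cO_S(-H)))=\PP^8$. The point $[\omega]$ corresponds to the object $T_\omega$ in the triangle
\begin{equation}\label{eq_T}
\cO_S(-H)[1]\to T_\omega\to\cO_S\xrightarrow{\ \omega\ }\cO_S(-H)[2].
\end{equation}
\item There is a divisorial contraction $g\colon M\to\Mb$ onto a normal variety, $\lambda=g^*\bar\lambda$ with $\bar\lambda$ ample, and $\tau$ descends to an involution $\bar\tau$ of $\Mb$. The exceptional divisor has class $\delta$ and equals
\[
\Delta=\Delta(1)\sqcup\Delta(2),\qquad \Delta(k):=\{T\in M:\dim\Hom(A,T)=k\}.
\]
Each $\Delta(k)$ is an analytically locally trivial $\Gr(k,2k)$-bundle over a smooth variety of dimension $16-2k^2$. The fibres of these two bundles are the nontrivial fibres of $g$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Propositions 5.2, 5.3]{FMOS1}, \cite[Propositions 7.2, 7.5, 8.4, Lemma 8.3]{Ara}}]\label{thm_Ara}
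The centre of $M_0\dra M_1$ meets $\Sigma_0$ in $S$, and the strict transform of $\Sigma_0$ is $\Sigma_1=\Bl_S\PP^8$. The centre of $M_1\dra M$ meets $\Sigma_1$ in a $\PP^1$-bundle over $S^{[2]}$. The strict transform $\Sigma\subset M$ is obtained by the standard flip which replaces this bundle with a $\PP^2$-bundle over $S^{[2]}$, and it is a connected component of $\Fix(\tau)$. If $L$ and $E$ are the hyperplane class and the exceptional divisor of $\Bl_S\PP^8$, then
\[
\lambda|_{\Sigma_1}=5L-3E,\qquad f|_{\Sigma_1}=E-L.
\]
\end{thm}

We also write $L$ and $E$ for the strict transforms on $\Sigma$. The following standard fact will be used twice.

\begin{lem}\label{lem_mult}
Consider a standard flip or a Mukai flop. Let $R$ be an effective divisor with multiplicity $m$ along the centre and degree $d$ on the lines in the fibres of the centre. Then its strict transform $R'$ has multiplicity $m'=m+d$ along the new centre.
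\end{lem}

\begin{proof}
On the common blowup, with projections $b,b'$ and exceptional divisor $\Xi$, we have $b^*R-m\Xi=b'^*R'-m'\Xi$. Intersect with a line in a fibre of $b'$. It has degree $-1$ on $\Xi$, and $b$ maps it isomorphically onto a line in a fibre of the centre.
\end{proof}

\section{The divisorial contraction}

In this section we determine how $\Sigma$ meets $\Delta$. Put $G:=\Delta(2)$ and let $p\colon G\to Z$ be its $\Gr(2,4)$-bundle structure, so that $\dim G=12$ and $\dim Z=8$. Since $G$ is the union of the fibres of $g$ of maximal dimension, it is closed and $\tau$-invariant, and $\tau$ descends to an involution $\tau_Z$ of $Z$. We write a fibre of $p$ as a quadric
\[
\Gamma=\{[e]\in\PP(W):\langle e,e\rangle=0\},
\]
where $W$ has dimension six and $\langle\ ,\ \rangle$ is a nondegenerate symmetric form.

The degenerate forms make up an integral cubic hypersurface in $\PP^8$, with multiplicity two along $S$. Let $D_1\subset\Sigma_1$ and $D\subset\Sigma$ be its strict transforms. They have class $3L-2E$.

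\begin{prop}\label{prop_D}
The following hold.
\begin{enumerate}
\item We have $\Sigma\cap\Delta=D$ as sets, and $\Sigma\cap G=D$ as schemes.
\item The map $p$ restricts to a smooth morphism from $D$ onto a smooth fourfold $Y\subset Z$. For $y\in Y$, the involution $\tau$ acts on $\Gamma=p^{-1}(y)$ as the reflection $\rho$ in a nonisotropic vector $o\in W$, and $D\cap\Gamma$ is the smooth quadric threefold $\Gamma\cap\PP(o^\perp)$.
\item The fourfold $Y$ is isomorphic to the cubic $Y_\Lambda$.
\end{enumerate}
\end{prop}

\subsection{The Pfaffian divisor}
\begin{proof}[Proof of Proposition~\ref{prop_D}(1)]
Apply $\Hom(A,-)$ to \eqref{eq_T} (compare \cite[Section 5]{FMOS1}). Since $\Ext^1(A,\cO_S(-H))=H^1(A)=0$, the space $\Hom(A,T_\omega)$ is the kernel of
\[
V=\Hom(A,\cO_S)\xrightarrow{\ \omega\circ-\ }\Ext^2(A,\cO_S(-H))=\Hom(\cO_S(-H),A)^\vee=V^\vee .
\]
For $a,b\in V$, the composition $\cO_S(-H)\xrightarrow{b}A\xrightarrow{a}\cO_S$ is $a\wedge b$ up to a fixed sign. So this map is the skew form $\pm\omega$, and $\Hom(A,T_\omega)=\ker\omega$ has even dimension.

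Let $U\subset\PP^8$ be the open set untouched by the last two flops, regarded as a subset of $\Sigma$. We have shown that $U\cap\Delta=U\cap D\subset G$. Hence $D\subset G$ and $\Sigma\not\subset\Delta$. The only divisor in $\Sigma\setminus U$ is $E$, so the divisor $\Delta|_\Sigma$ is a combination of $D$ and $E$. Its class is $(\lambda-f)|_\Sigma=6L-4E$, which forces $\Delta|_\Sigma=2D$. Finally, the scheme $\Sigma\cap G$ is open and closed in the fixed scheme of $\tau$ on the manifold $G$. It is therefore smooth, and equals $D$.
\end{proof}

\subsection{The involution on the quadrics}
Let $\sigma$ be the symplectic form of $M$. The fibres of $p$ have no holomorphic forms of positive degree, so $\sigma|_G=p^*\sigma_Z$ for a two-form $\sigma_Z$ on $Z$. Thus $T_{G/Z}\subset T_G^\perp$, and equality holds because both have rank four. It follows that $\sigma_Z$ is symplectic, that $\tau_Z$ is antisymplectic, and that $\sigma$ induces an isomorphism
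\begin{equation}\label{eq_N}
N_{G/M}\simeq\Omega_{G/Z}.
\end{equation}
As $\tau^*\sigma=-\sigma$, the natural actions of $\tau$ on the two sides of \eqref{eq_N} differ by the sign $-1$.

\begin{proof}[Proof of Proposition~\ref{prop_D}(2)]
By (1), $D$ is a connected component of $\Fix(\tau|_G)$. An equivariant submersion is surjective on invariant tangent vectors, so $p$ maps $D$ smoothly onto a connected component $Y$ of $\Fix(\tau_Z)$. This component is Lagrangian, hence of dimension four. Therefore $D\cap\Gamma$ has dimension three, and it is open in $\Fix(\tau|_\Gamma)$.

The nontrivial involution $\tau|_\Gamma$ is induced by an element $\rho\in\mathrm O(W)$ with two eigenspaces. Since $\Gamma$ contains no $\PP^3$, one of them has dimension five. It is not isotropic, so its eigenvalue is $\pm1$. After a change of sign, $\rho$ is the reflection in a nonisotropic vector $o$. Then $\Fix(\tau|_\Gamma)=\Gamma\cap\PP(o^\perp)$.
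\end{proof}

\subsection{The cubic fourfold}
\begin{proof}[Proof of Proposition~\ref{prop_D}(3)]
Let $\cQ$ be the rank four quotient bundle on $\Gr(2,V)$, and let $\alpha\colon\Lambda\otimes\cO\to\wedge^2\cQ$ be the natural map between bundles of rank six. The projectivized kernels of $\alpha$ and of its transpose are
\[
I:=\{(K,[\eta]):\eta\in K\wedge V\}\subset\Gr(2,V)\times\PP(\Lambda),\qquad
I':=\{(K,[\omega]):K\subset\ker\omega\}\subset\Gr(2,V)\times\PP^8 .
\]
By Bertini's theorem both are smooth of pure dimension seven. Since $\wedge^2\cQ$ is generated by $\wedge^2V$ and $\Lambda$ is general, $\alpha$ has corank two in codimension at least four and never has larger corank. So $I$ and $I'$ are both isomorphic in codimension one to the corank one locus of $\alpha$.

The condition $\eta\in K\wedge V$ says that $\eta$ has rank four and that $K$ is a Lagrangian plane in its support. Hence $I$ is a bundle of Lagrangian Grassmannians over $Y_\Lambda$.

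Next, $S$ is cut out by the Pl\"ucker quadrics, so $\Sigma_1$ is the closure of the graph of $\omega\mapsto\omega\wedge\omega\in\wedge^4V^\vee\simeq\wedge^2V$. This map sends a form of rank four to its kernel, and the part of $I'$ over $S$ has dimension six. Hence $I'=D_1$, and $\det\cQ=2L-E$ on it. On the corank one locus there is an exact sequence
\[
0\to\cO_{Y_\Lambda}(-1)\to\Lambda\otimes\cO\xrightarrow{\ \alpha\ }\wedge^2\cQ\to\cO(L)\to0 .
\]
Taking determinants, we find there $\cO_{Y_\Lambda}(1)=3(2L-E)-L=5L-3E=\lambda$.

The map $D_1\dra D$ is also an isomorphism in codimension one. Indeed, the centre of the flip has dimension five, and $D_1$ has multiplicity at most one along it, being smooth. A flipped line has degree zero on $(\lambda+f)|_{\Sigma_1}=4L-2E$, hence negative degree on $D_1=(4L-2E)-L$. By Lemma~\ref{lem_mult}, the new centre, which is irreducible of dimension six, is not contained in $D$.

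Since $\lambda|_D$ is the pullback of an ample line bundle on $Y$, we conclude that
\[
Y=\Proj\bigoplus_{k\ge0}H^0(D,k\lambda)=\Proj\bigoplus_{k\ge0}H^0(I,\cO_{Y_\Lambda}(k))=Y_\Lambda .\qedhere
\]
\end{proof}

\section{The semistable family}

In this section we prove Theorem~\ref{thm_main}.

\subsection{The ambient family}
For $\gamma\in\{\lambda,\delta\}$, let $\Def(M,\gamma)\subset\Def(M)$ be the locus where $\gamma$ stays of type $(1,1)$. It is a smooth hypersurface with tangent space $\gamma^\perp\subset H^1(\Omega_M)\simeq H^1(T_M)$. The next result rests on work of Namikawa \cite{Nam} and Markman \cite{Mar10}.

\begin{thm}[{\cite[Section 2, Proposition 2.1, Corollary 2.2]{FMOS1}}]\label{thm_def}
The contraction $g$ extends to a morphism of universal families over a double cover $\Def(M)\to\Def(\Mb)$ of smooth germs, ramified along $\Def(M,\delta)$. This morphism is an isomorphism on the fibres outside $\Def(M,\delta)$. The line bundle $\bar\lambda$ and the involution $\bar\tau$ extend over a hypersurface of $\Def(\Mb)$, whose points outside the branch locus give triples $(X,\lambda,\tau)$ as in the introduction, with $n=2$.
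\end{thm}

The preimage of this hypersurface is contained in $\Def(M,\lambda)$, hence equal to it as a set. Choose a small disc $\DD\subset\Def(M,\lambda)$ with coordinate $t$ and tangent vector $\delta$ at the origin. As $q(\delta)\neq0$, it meets $\Def(M,\delta)$ only at the origin. We obtain a morphism $g\colon\cM\to\cMb$ over $\DD$ which is an isomorphism over $t\ne0$. The family $\cM$ is smooth over $\DD$. The family $\cMb$ is flat with normal fibres, hence normal, and carries a fibrewise involution $\iota$ extending $\bar\tau$ and a relatively ample line bundle $\cL$ extending $\bar\lambda$. We shrink $\DD$ whenever necessary.

Let $\cMt:=\Bl_G\cM$ and let $h\colon\cMt\to\cMb$ be the composite map. The central fibre of $\cMt$ is the reduced normal crossing divisor $\Mt+\cE$, where
\[
\Mt=\Bl_GM,\qquad \cE=\PP(N),\qquad N:=N_{G/\cM},\qquad \Mt\cap\cE=\PP(N_{G/M}).
\]

\subsection{The exceptional divisor}
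Fix a fibre $\Gamma\subset\PP(W)$ of $p$, and put $x:=g(\Gamma)$ and $P:=\PP(N|_\Gamma)$. Then $P=h^{-1}(x)$ as a set, and $\cO(-\cE)|_P=\cO_P(1)$. We identify the cotangent space $\CC e\otimes(e^\perp/\CC e)$ of $\Gamma$ at $[e]$ with $e\wedge e^\perp\subset\wedge^2W$. These subspaces span $\wedge^2W$, because it is an irreducible $\mathrm{SO}(W)$-module.

\begin{lem}\label{lem_normal}
The sequence $0\to\Omega_\Gamma\to N|_\Gamma\xrightarrow{dt}\cO_\Gamma\to0$ given by \eqref{eq_N} is isomorphic, up to a scalar on $\Omega_\Gamma$, to the sequence whose fibre at $[e]$ is
\[
0\to e\wedge e^\perp\to e\wedge W\to\CC\to0,\qquad e\wedge w\mapsto\langle e,w\rangle .
\]
\end{lem}

\begin{proof}
Since $h^1(\Omega_\Gamma)=1$, it is enough to see that neither sequence splits. The class of the first is the image of the Kodaira--Spencer class under $T_M|_\Gamma\to N_{G/M}|_\Gamma$. The form $\sigma$ identifies this map with the restriction $\Omega_M|_\Gamma\to\Omega_\Gamma$, so the class is $\delta|_\Gamma$. It is nonzero because $\lambda|_\Gamma=0$ and some combination of $\lambda$ and $\delta$ is ample. A splitting of the second would give a nonzero element of $\wedge^2W$ divisible by every isotropic vector, and there is none.
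\end{proof}

Thus $P$ is the variety of pairs $([e],\ell)$, where $[e]\in\Gamma$ and $\ell=\overline{ew}$ is a line of $\PP(W)$ through $[e]$. Define
\[
\phi\colon P\to\PP(\wedge^2W\oplus\CC),\qquad ([e],\overline{ew})\mapsto[\,e\wedge w:\langle e,w\rangle\,].
\]

\begin{lem}\label{lem_phi}
The morphism $\phi$ is given by the complete linear system $|\cO_P(1)|$. If $\ell\not\subset\Gamma$, then $([e],\ell)$ is the only point in its fibre. Moreover $H^1(P,\cO_P(k))=0$ for all $k\ge0$.
\end{lem}

\begin{proof}
The $16$ coordinates of $\phi$ are independent sections of $N^\vee|_\Gamma$, and $h^0(N^\vee|_\Gamma)\le h^0(\cO_\Gamma)+h^0(T_\Gamma)=16$. The point $\phi([e],\ell)$ determines $\ell$. If $\ell\not\subset\Gamma$ meets $\Gamma$ in a second point $[e']$, then $\langle e,e'\rangle\neq0$, and the two pairs have the distinct images $[\pm e\wedge e':\langle e,e'\rangle]$. In particular $\cO_P(1)$ is nef and big. Since $\det N|_\Gamma=\omega_\Gamma$, we have $\omega_P=\cO_P(-5)$, and the last claim is Kawamata--Viehweg vanishing.
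\end{proof}

Let $\cJ$ be the ideal sheaf of the reduced subspace $g(G)\subset\cMb$. Pulling a function back to $\cM$ and taking its differential along $\Gamma$ defines a map
\[
r\colon\cJ_x\to H^0(\Gamma,N^\vee|_\Gamma)=H^0(P,\cO_P(1)).
\]

\begin{lem}\label{lem_lift}
The map $r$ is surjective, and $\cJ\cdot\cO_{\cMt}=\cO(-\cE)$.
\end{lem}

\begin{proof}
As $\cMb$ is normal, $\cJ=h_*\cO(-\cE)$. So $r$ is surjective if $R^1h_*(\cI(-\cE))_x=0$, where $\cI$ is the ideal of $P$ in $\cMt$. Since $P$ is a fibre of the smooth map $\cE\to Z$, the bundle $\cI/\cI^2$ is an extension of a trivial bundle by $\cO_P(1)$. Hence every $(\cI^j/\cI^{j+1})(-\cE)$ has a filtration with quotients $\cO_P(k)$, $k\ge1$, and has no $H^1$ by Lemma~\ref{lem_phi}. The theorem on formal functions \cite[Chapter III, Section 3]{BS} gives the vanishing.

Since $\cO_P(1)$ is globally generated and $\Gamma$ is arbitrary, $\cJ$ generates $\cO(-\cE)$ at every point of $\cE=h^{-1}(g(G))$. Elsewhere both ideals are trivial.
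\end{proof}

\subsection{Extending the involution}
Let $\cB$ be the normalization of the blowup of $\cMb$ along $\cJ$. It is projective over $\DD$, and $\iota$ lifts to it because $\cJ$ is invariant. By Lemma~\ref{lem_lift}, $h$ factors through a proper bimeromorphic morphism
\[
\beta\colon\cMt\to\cB,\qquad\beta^*\cO_\cB(1)=\cO(-\cE).
\]
Let $\cU\subset\cMt$ be the set of points which are alone in their fibre of $\beta$. By Zariski's main theorem, $\cU$ is open and $\beta$ identifies it with an open subset of $\cB$.

For $y\in Y$, with $\Gamma$ and $o$ as in Proposition~\ref{prop_D}(2), put
\[
Q_y:=\{([e],\overline{eo}):[e]\in\Gamma\}\subset P,\qquad Q:=\bigcup_{y\in Y}Q_y\subset\cE .
\]
Over a small ball in $Y$, the bundle $p$ with its involution is a product, since all reflections are conjugate. The isomorphism of Lemma~\ref{lem_normal} exists over such a ball, since the extension class is a nowhere vanishing function on it. So $Q$ is a holomorphic section of $\cE\to G$ over $p^{-1}(Y)$. In particular $Q\simeq p^{-1}(Y)$ is a fibration in smooth quadric fourfolds over $Y$.

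The scheme $\Sigma\cap G=D$ is a divisor in $\Sigma$, so the strict transform of $\Sigma$ in $\Mt$ is isomorphic to $\Sigma$. We denote it again by $\Sigma$. Its point over $[e]\in D\cap\Gamma$ is the line $N_{D/\Sigma,[e]}\subset e\wedge e^\perp$, on which $d\tau$ is the identity. By \eqref{eq_N}, $d\tau$ acts on $e\wedge e^\perp$ by $e\wedge w\mapsto-e\wedge\rho w$, so this line is spanned by $e\wedge o$. On the other hand, $Q_y\cap\Mt$ is given by $\langle e,o\rangle=0$. Therefore
\begin{equation}\label{eq_meet}
\Sigma\cap\cE=Q\cap\Mt=\Sigma\cap Q\simeq D .
\end{equation}

\begin{prop}\label{prop_fixed}
The set $\Sigma\cup Q$ is contained in $\cU$ and is fixed pointwise by $\iota$.
\end{prop}

\begin{proof}
The claim is clear for the points of $\Sigma\setminus Q$, which lie outside $\Delta$. It remains to treat $Q_y$. Let $\Gamma=p^{-1}(y)$ and let $\cB_x=\beta(P)$ be the set of points of $\cB$ over the fixed point $x=g(\Gamma)$.

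An element of $\cJ_x$ lies in $\ker r$ if and only if, as a section of $\cO_\cB(1)$, it vanishes at every point of $\cB_x$. So $\ker r$ is $\iota$-invariant. By Lemmata~\ref{lem_phi} and~\ref{lem_lift}, $\iota$ acts linearly on $(\cJ_x/\ker r)^\vee=\wedge^2W\oplus\CC$, and $\phi$ factors as
\[
P\xrightarrow{\ \beta\ }\cB_x\xrightarrow{\ \psi\ }\PP(\wedge^2W\oplus\CC)
\]
with $\psi$ equivariant.

We compute this action. The last coordinate is $r(t)$, which is invariant. The hyperplane $\wedge^2W$ is spanned by the fibres of $N_{G/M}|_\Gamma$. On these $\iota$ acts as $d\tau$, because $\iota\circ g=g\circ\tau$ on $M$. By \eqref{eq_N}, and writing $\rho$ also for $\wedge^2\rho$, we get
\[
\iota(\xi,s)=(-\rho\xi+sc,\,s)\qquad\text{for some }c\in\wedge^2W .
\]
To see that $c=0$, consider
\[
C:=\{\xi:[\xi:1]\in\phi(P)\}=\{e\wedge e':\langle e,e\rangle=\langle e',e'\rangle=0,\ \langle e,e'\rangle=1\}.
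\]
This set is preserved by $\xi\mapsto-\rho\xi+c$ and by $\xi\mapsto-\rho\xi$, hence by the translation by $c$. The quadratic form induced on $\wedge^2W$ is constant on $C$, so it is constant on $\xi+\ZZ c$ for every $\xi\in C$. Thus $c$ is orthogonal to $C$. Since $C$ spans the irreducible module $\wedge^2W$, we have $c=0$.

Now $\rho(e\wedge o)=-e\wedge o$, so $\iota$ fixes $\phi([e],\overline{eo})=[e\wedge o:\langle e,o\rangle]$. As $[o]\notin\Gamma$, the line $\overline{eo}$ is not contained in $\Gamma$, and by Lemma~\ref{lem_phi} this point has a single preimage in $P$. Hence $([e],\overline{eo})\in\cU$, and its image in $\cB_x$ is the only preimage of a fixed point under $\psi$. It is therefore fixed.
\end{proof}

\subsection{The fixed component}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\Phi$ be the fixed locus of $\iota$ on $\cB$. By Proposition~\ref{prop_fixed} it contains $\Sigma\cup Q$, and near this set $\cB$ coincides with the manifold $\cMt$. So $\Phi$ is smooth there.

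\emph{Normal crossings.} The involution preserves $\cE$, which is the preimage of $g(G)$. At a point of $\Sigma\cap Q$, choose a local equation $v$ of $\cE$ with $\iota^*v=\pm v$. The sign is $+$, because $v$ does not vanish identically on the pointwise fixed set $\Sigma$. Then $u:=t/v$ is an invariant local equation of $\Mt$. The differentials $du,dv$ are independent and invariant, so they remain independent on $\Phi$. Thus $t=uv$, where $u,v$ are part of a coordinate system on $\Phi$. At the other points of $\Sigma\cup Q$, the invariant differential $dt$ is nonzero by \eqref{eq_meet}, so $t$ is a coordinate on $\Phi$. Hence, near $\Sigma\cup Q$, the central fibre of $\Phi$ is the reduced transverse union of the smooth divisors $\Phi\cap\Mt$ and $\Phi\cap\cE$.

\emph{The central fibre.} Near a point of $\Sigma\setminus Q$ we have $\Phi\cap\Mt=\Fix(\tau)=\Sigma$. So $\Phi$ has dimension nine along the connected set $\Sigma\cup Q$, and the compact eightfolds $\Sigma$ and $Q$ are open in $\Phi\cap\Mt$ and $\Phi\cap\cE$ respectively. By \eqref{eq_meet}, $\Sigma\cup Q$ is a connected component of the central fibre of the projective morphism $\Phi\to\DD$. After shrinking $\DD$, it is the whole central fibre of a connected component $\cF$ of $\Phi$, and $\cF\to\DD$ is a semistable degeneration. Its central fibre has the required form by Theorem~\ref{thm_Ara}, Proposition~\ref{prop_D} and \eqref{eq_meet}.

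\emph{The smooth fibres.} For $t\neq0$, the fibre $\cF_t$ is a nonempty union of components of the fixed locus in $\cB_t=\cMb_t$. We must show that it is the component \eqref{eq_F}. The bundles $\iota^*\cL$ and $\cL$ are isomorphic on every fibre, hence isomorphic, and after rescaling by a unit on $\DD$ we get a lift of $\iota$ to an involution of $\cL$. We choose its sign so that it acts trivially on $H^0(\cMb_t,\cL_t)$ for $t\ne0$. By Kawamata--Viehweg vanishing, $H^1(\Mb,\bar\lambda)\subset H^1(M,\lambda)=0$. So every element of $H^0(M,\lambda)=H^0(\Mb,\bar\lambda)$ extends to $\cMb$, and is therefore invariant.

Let $R\subset M$ be the strict transform of the preimage under $\pi$ of a hyperplane. Lemma~\ref{lem_mult}, applied to the first flop with $m=0$ and $d=1$, shows that $R$ has multiplicity one along $\Sigma$. Since $\Sigma\not\subset\Delta$, the section of $\lambda=\delta+f$ with divisor $\Delta+R$ vanishes to order exactly one along $\Sigma$. Its derivative is a nonzero invariant section of $N^\vee_{\Sigma/M}\otimes\lambda$. As $\tau$ acts by $-1$ on $N_{\Sigma/M}$, it acts by $-1$ on $\lambda|_\Sigma$. The sign of $\iota$ on the fibres of $\cL$ is constant on the connected space $\cF$, so $\cF_t$ is the component \eqref{eq_F}.
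\end{proof}

\begin{rmk}\label{rmk_embed}
The map $\cF\to\cM$ is a closed embedding. Indeed, it is proper, $\cF$ meets $\cE$ transversally along $Q$, and $Q\to G$ is an embedding. So the degeneration is the closure in $\cM$ of the Fano components of the fibres $\cM_t$, $t\neq 0$, and its central fibre is $\Sigma\cup p^{-1}(Y)\subset M$.
\end{rmk}

\section{Hodge numbers}

In this section we deduce Corollary~\ref{cor_hodge}, essentially as in \cite[Section 5]{Zul}. We write $\HD$ for the Hodge--Deligne polynomial and $\LL$ for its value on the affine line. Cohomology has rational coefficients.

\begin{proof}[Proof of Corollary~\ref{cor_hodge}]
The description of $\Sigma$ as a flip of a blowup gives
\[
\HD(\Sigma)=1+\LL+\dots+\LL^8+(\LL+\dots+\LL^5)\HD(S)+\LL^2\HD(S^{[2]}).
\]
The Leray spectral sequences of the smooth projective morphisms $Q\to Y$ and $D\to Y$ degenerate, and $Y$ is simply connected. Hence
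\[
\HD(Q)=(1+\LL+2\LL^2+\LL^3+\LL^4)\HD(Y),\qquad \HD(D)=(1+\LL+\LL^2+\LL^3)\HD(Y).
\]
The bundle $\cO_Q(D)$ restricts to the hyperplane class on the fibres of $D\to Y$. By the Leray--Hirsch theorem its class generates $H^*(D)$ as an algebra over $H^*(Y)$. So the restriction $H^*(Q)\to H^*(D)$ is surjective and, dually, the Gysin map $H^{*-2}(D)\to H^*(Q)$ is injective.

By the weight spectral sequence \cite{Ste}, the cohomology groups of the complex of Gysin and restriction maps
\[
H^{k-2}(D)(-1)\to H^k(\Sigma)\oplus H^k(Q)\to H^k(D)
\]
are the weight $k$ graded pieces of the limit mixed Hodge structures on $H^{k-1}(F)$, $H^k(F)$ and $H^{k+1}(F)$. The outer two vanish for every $k$. So the limit structure on $H^k(F)$ is pure of weight $k$, and it has the Hodge numbers of $H^k(F)$. Therefore
\[
\HD(F)=\HD(\Sigma)+\HD(Q)-(1+\LL)\HD(D)=\HD(\Sigma)-(\LL+\LL^3)\HD(Y).
\]
A smooth cubic fourfold has $\HD(Y)=1+\LL^2+\LL^4+\LL\HD(S)$, so
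\[
\HD(F)=1+\LL^2-\LL^3+\LL^4-\LL^5+\LL^6+\LL^8+(\LL+\LL^3+\LL^5)\HD(S)+\LL^2\HD(S^{[2]}).
\]
The varieties $S$ and $S^{[2]}$ have no odd cohomology. The Hodge numbers of $H^2(S)$, $H^2(S^{[2]})$ and $H^4(S^{[2]})$ are $(1,20,1)$, $(1,21,1)$ and $(1,21,232,21,1)$. Substituting them gives the table.
\end{proof}

\end{document}
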